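\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{remark}{Remark}

\newcommand{\NP}{\ensuremath{\mathcal{NP}}}
\newcommand{\BPP}{\ensuremath{\mathcal{BPP}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\pc}{\mathrm{pc}}

\begin{document}

\title{The Threshold for Hardness under Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G_p$ be obtained from a worst-case $n$-vertex graph $G$ by keeping each edge with probability $p$. Reichman and Shinkar showed that Coloring, Vertex Cover and directed Hamiltonicity stay hard on $G_p$ when $p\ge n^{-1+\eps}$. We show that for Coloring the threshold is $p=\Theta(\log n/n)$. Given a $k$-colorable graph $G$, one can $k$-color $G_p$ in polynomial time if $np=O(\log n)$, and under the Exponential Time Hypothesis (ETH) one cannot if $np=\omega(\log n)$. More precisely, the complexity is $2^{\Theta(np)}$ for $\omega(\log n)\le np\le n^{1/40}$. Under Gap-ETH the same threshold holds for finding an independent set of $G_p$ of size $(1-o(1))\alpha(G)$.

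We also prove that Hamiltonicity, directed or undirected, is hard under ETH for $np=\omega(\log^2 n)$. Finally, we show that directed Hamiltonicity is hard under vertex percolation unless $\NP\subseteq\BPP$, which answers the directed case of a question of Reichman and Shinkar.
\end{abstract}

\section{Introduction}

How much random damage can a hard instance absorb before it becomes easy? Reichman and Shinkar~\cite{RS} posed this question in the following form. An adversary picks an $n$-vertex \emph{host} graph $G$, each edge survives independently with probability $p$, and an algorithm must solve a problem on the surviving graph $G_p$. Their main result is that several basic graph problems remain hard whenever $p\ge n^{-1+\eps}$, unless $\NP\subseteq\BPP$.

At the other extreme, for $p<1/n$ the graph $G_p$ is almost a forest and these problems are easy. This leaves open all expected degrees between a constant and $n^{o(1)}$. In this paper we study that range, and locate in it the point where the hardness of the host is lost.

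\paragraph{A first example.}
Take an instance $H$ of 3-Coloring on $N$ vertices. As in~\cite{RS}, replace its vertices by clouds and its edges by complete bipartite graphs. Clouds of size $C/p$, for a large constant $C$, are enough for every 3-coloring of the percolated graph to yield a 3-coloring of $H$. So a percolated instance on $n$ vertices can hold a worst-case instance on $\Omega(np)$ vertices, and we expect it to require time $2^{\Omega(np)}$.

This construction looks wasteful. The host is described by about $n^2$ bits and the blow-up uses only about $(np)^2$ of them. One could hope to do better with overlapping clouds, or with a host of an entirely different kind. Our main result is that no host does better: for every 3-colorable $G$, and all $p$ in the range left open, $G_p$ can be 3-colored in time $2^{O(np)}\poly(n)$.

\subsection{Motivation}

For the complete host, $G_p$ is the random graph $G(n,p)$, and coloring with a fixed number of colors is interesting only when $np$ is constant. One reason to study percolated instances is that the freedom to choose the host may bring worst-case hardness close to this regime. It is therefore natural to ask how small $p$ can be. The answer for Coloring is that hardness of the host survives down to logarithmic degree and no further.

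\subsection{Our results}

\begin{itemize}
\item \emph{Coloring.} Fix $k\ge3$. For $np\le n^{1/40}$ we give an algorithm that, for every $k$-colorable host, finds a $k$-coloring of $G_p$ with high probability in time $2^{O(np)}\poly(n)$ (Theorem~\ref{thm:colalg}). Under ETH the exponent is optimal, and there is no polynomial time algorithm once $np=\omega(\log n)$ (Theorem~\ref{thm:colhard}).

\item \emph{Independent Set and Vertex Cover.} Under ETH, the inapproximability results of~\cite{RS} for edge percolation extend from $np\ge n^\eps$ to polylogarithmic $np$. Under Gap-ETH, a constant factor is hard for all $np=\omega(\log n)$ (Theorem~\ref{thm:ishard}). Conversely, for every $p$ one can find an independent set of $G_p$ of size $(1-o(1))\alpha(G)$ in time $2^{O(np)}\poly(n)$ (Theorem~\ref{thm:isalg}).

\item \emph{A stronger hypothesis is needed.} Polynomial time robust reductions, the kind used in~\cite{RS}, cannot prove these hardness results for any $p=n^{-1+o(1)}$, unless $\NP$ has randomized subexponential algorithms (Corollary~\ref{cor:barrier}).

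\item \emph{Hamiltonicity.} The result of~\cite{RS} covers edge percolation of directed graphs. We extend it to undirected graphs and, under ETH, to $np=\omega(\log^2n)$ (Theorem~\ref{thm:hamedge}). Vertex percolation was left open in~\cite{RS} even for constant $p$. We prove hardness for directed graphs and all $p\ge n^{-1+\eps}$, and for undirected graphs when $p$ is close to $1$ (Theorem~\ref{thm:hamvertex}).
\end{itemize}

Our algorithms are given the host, and they compete with the optimum of the host. They do not decide whether $G_p$ is $k$-colorable when $G$ is not, a problem that includes $G(n,p)$.

\subsection{Our techniques}

We use the following notion from~\cite{RS}.

\begin{definition}
A polynomial time reduction from a promise problem to a graph problem is \emph{robust} if, for every input satisfying the promise, the output $G$ has the same answer as the input, and with high probability so does the percolation of $G$.
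\end{definition}

Our lower bounds for Coloring and Independent Set use the blow-up from~\cite{RS} with smaller clouds, and their proofs are short. Most of the work goes into the algorithms.

The natural approach is to guess the colors of $O(np)$ well chosen vertices, each of which removes a color from the lists of $\Omega(1/p)$ others, as in the container method~\cite{KW,Zamir}. Naming these vertices costs $n^{O(np)}$, which is polynomial only for constant $np$. To avoid this cost we keep a probability $x_{v,i}$ for each vertex $v$ and color $i$, and aim for the inequalities
\[
x_{v,i}^2\le\prod_{u\sim v}(1-x_{u,i})^{\gamma},\qquad \gamma=\Theta(p).
\]
A color may thus have many conflicts, provided that it is correspondingly unlikely. When an inequality fails, we either halve the weight of the color or, with small probability, guess that it is correct. The odds are set so that the probability of a fixed proper coloring, raised to the power $\gamma$, is a submartingale. It starts at $k^{-\gamma n}$, and this is essentially the success probability.

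We then keep the two likeliest colors at each vertex. The inequalities make the resulting 2-SAT instance subcritical on $G_p$, and its only obstructions are odd cycles, which we repair one by one.

For Hamiltonicity under vertex percolation we need a gadget that can be traversed exactly once, although none of its vertices is sure to survive. We use the fact that the minimum of a suitable number of binomial random variables is very likely to equal $1$.

\subsection{Related Works}

The closest work is~\cite{RS}, together with its later version by Bennett, Reichman and Shinkar~\cite{BRS}. To our knowledge, no published hardness result for these problems in this model goes below $p=n^{-1+\eps}$. The chromatic number of a random subgraph is studied as a combinatorial question in~\cite{Shinkar,BKN}. Alon and Kahale~\cite{AK} color $G_p$ when the host is a balanced complete tripartite graph, without seeing the host. David and Feige~\cite{DF} study a different model, in which a coloring is planted in a host graph.

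Several ingredients of our algorithms have earlier relatives. Halving weights comes from the multiplicative weights method~\cite{AHK}. Bansal et al.~\cite{BCLNN} sparsify Independent Set instances by a branching rule that tries one branch only with small probability. Entropy potentials are used for dense constraint satisfaction in~\cite{MR}, and tradeoffs between density and running time appear in~\cite{FLP}. Reducing the coloring of dense graphs to 2-SAT goes back to Edwards~\cite{Edwards}, and our count of obstructions adapts the bicycle argument of Chv\'atal and Reed~\cite{CR}.

\subsection{Preliminaries}

We write $G_p$ for edge percolation, and $G_{p,v}$ for the subgraph induced by keeping each vertex independently with probability $p$. Adjacency in the host is written $u\sim v$. The independence number and the chromatic number are $\alpha$ and $\chi$. Throughout, $p=p(n)\in(0,1)$ is rational, nonincreasing, and computable in time $\poly(n)$. The number of colors $k$ is fixed, and implicit constants may depend on it.

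Algorithms are randomized and receive both the host and the percolated graph. They must succeed \emph{with high probability}, that is, with probability $1-o(1)$ over the percolation and their own coins, uniformly over hosts. Our lower bounds therefore also apply to algorithms that do not see the host.

By ETH we mean that no randomized algorithm decides 3-SAT on $m$ clauses in time $2^{o(m)}$~\cite{IPZ}. It rules out time $2^{o(N)}$ on $N$-vertex graphs for $k$-Coloring ($k\ge3$) and for directed Hamiltonicity. Replacing each vertex of a directed graph by a path on four vertices gives the same bound for Hamiltonicity of undirected bipartite graphs. Gap-ETH~\cite{Dinur,MR} says that for some $\eta>0$, no randomized algorithm running in time $2^{o(m)}$ distinguishes satisfiable formulas from those in which at most $(1-\eta)m$ clauses can be satisfied.

The \emph{blow-up} of an $N$-vertex graph $H$ to $n$ vertices replaces each vertex by an independent \emph{cloud} of $\lfloor n/N\rfloor$ or $\lceil n/N\rceil$ vertices, and each edge by a complete bipartite graph.

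Let $f(n)$ be $np$ or $np/\ln n$, and suppose that $f(n)\to\infty$. Given an instance of size $N$ and a constant $C$, we \emph{scale so that $f(n)\ge CN$} by taking the least such $n\ge 3$. Since $f(n)\le2f(n-1)$, we then have $f(n)=\Theta(N)$. If $f(n)=\omega(\log n)$, it follows that $2^{o(f(n))}\poly(n)=2^{o(N)}$. If $f(n)\ge n^{\Omega(1)}$, then $n=\poly(N)$.

\section{Graph Coloring and Percolation}

We begin with the lower bound.

\begin{theorem}\label{thm:colhard}
Assume ETH, and let $k\ge3$, $np=\omega(\log n)$ and $p\le1/\ln n$. No algorithm running in time $2^{o(np)}$ decides whether $G_p$ is $k$-colorable, or finds a $k$-coloring of $G_p$ for every $k$-colorable host $G$.

Moreover, neither task can be done in polynomial time for any $p$ with $np=\omega(\log n)$.
\end{theorem}

\begin{proof}
Given an $N$-vertex graph $H$, scale so that $np\ge8k^2N$, and let $G$ be the blow-up of $H$. If $H$ is $k$-colorable, then so are $G$ and $G_p$.

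Put $R=\lfloor n/N\rfloor$, so that $pR\ge7k^2$ and $R\ge\ln n$. Fix two adjacent clouds. The probability that they have subsets of size at least $R/k$ with no edge of $G_p$ between them is at most
\[
4^{R+1}e^{-pR^2/k^2}\le e^{-3R}\le n^{-3}.
\]
With high probability this happens for no pair of adjacent clouds. In that case every $k$-coloring of $G_p$ gives a $k$-coloring of $H$, by taking a most frequent color in each cloud. Either algorithm would thus decide whether $H$ is $k$-colorable in time $2^{o(N)}$.

For the last assertion, construct $G$ with $\min(p,1/\ln n)$ in place of $p$. Keeping more edges preserves non-colorability.
\end{proof}

The rest of this section proves the matching upper bound.

\begin{theorem}\label{thm:colalg}
Let $k\ge3$ and $np\le n^{1/40}$. There is an algorithm running in time $2^{O(np)}\poly(n)$ that, for every $k$-colorable host $G$, finds a proper $k$-coloring of $G_p$ with high probability.

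In particular, the running time is polynomial when $np=O(\log n)$.
\end{theorem}

Here and in Theorem~\ref{thm:isalg} we may assume $p\ge1/n$, since the algorithm can itself add random edges of $G$ to its input.

\subsection{Reweighting the host}

We describe the first phase in a form that also applies to independent sets. Let $\Gamma$ be a graph on a finite set $X$, write $\Gamma(a)$ for the neighborhood of $a$, and let $\F$ be a nonempty family of subsets of $X$. Fix $0<\gamma\le1$ and put
\[
\beta=\tfrac12|\F|^{-\gamma}.
\]
Nonnegative weights $(w_a)_{a\in X}$ define a distribution $\mu$ on $\F$, in which $\mu(S)$ is proportional to $\prod_{a\in S}w_a$. For $a\in X$ let
\[
x_a=\Pr_{S\sim\mu}[a\in S],\qquad B_a=\Pr_{S\sim\mu}[S\cap\Gamma(a)=\emptyset]^{\gamma}.
\]
The \emph{reweighting process} starts with all weights equal to $1$. As long as some $a$ has $x_a^2>B_a$, it picks such an $a$ and takes one of the following steps.
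\begin{enumerate}
\item If $B_a<\beta$, set $w_a=0$. Abort if this leaves $\mu$ undefined.
\item If $B_a\ge\beta$, then with probability $(1-x_a/2)^\gamma$ halve $w_a$. With the remaining probability \emph{commit} to $a$, that is, set $w_b=0$ for all $b\in\Gamma(a)$.
\end{enumerate}

\begin{lemma}\label{lem:process}
Suppose that $\sigma\in\F$ is an independent set of $\Gamma$. With probability at least $\beta/2$, the process ends within $T=4|X|/(\gamma\beta^2)$ steps in a state where $\mu(\sigma)>0$ and $x_a^2\le B_a$ for all $a\in X$.
\end{lemma}

\begin{proof}
Let $g(x)=1-(1-x/2)^\gamma$, so that a step of the second kind commits with probability $g(x_a)$. For $0<x\le1$ we have $g(x)\ge\gamma x/2$ and $g'(x)\le\gamma$. Hence $xg'(x)\le2g(x)$, the function $g(x)/x^2$ is nonincreasing, and
\begin{equation}\label{eq:g}
g(x)/x^2\ge g(1)=1-2^{-\gamma}.
\end{equation}

We first bound the number of steps. A step of the first kind sets a positive weight to zero. So does a commitment, because $B_a<1$. This can happen at most $|X|$ times. In a step of the second kind $x_a>\sqrt\beta\ge\beta$, so it commits with probability at least $\gamma\beta/2$. The expected number of steps is therefore at most $2|X|/(\gamma\beta)$, and the number exceeds $T$ with probability at most $\beta/2$.

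Now let $\Pi=\mu(\sigma)^\gamma$, which starts at $2\beta$ and is at most $1$. We claim that as long as $\Pi\ge\beta$, a step does not decrease $\Pi$ in expectation.

If $a\in\sigma$, then $\sigma\cap\Gamma(a)=\emptyset$, and so $B_a\ge\Pi\ge\beta$. Thus a step of the first kind has $a\notin\sigma$. It does not abort and it cannot decrease $\Pi$.

Consider a step of the second kind. Halving $w_a$ multiplies the normalizing constant of $\mu$ by $1-x_a/2$. If $a\notin\sigma$, the halving branch alone contributes
\[
(1-x_a/2)^\gamma\cdot\frac{\Pi}{(1-x_a/2)^\gamma}=\Pi
\]
to the expected new value. If $a\in\sigma$, it contributes $2^{-\gamma}\Pi$, while committing changes $\Pi$ to $\Pi/B_a$. By $B_a<x_a^2$ and~\eqref{eq:g}, the expected new value is
\[
2^{-\gamma}\Pi+\frac{g(x_a)}{B_a}\,\Pi\ \ge\ \Pi .
\]
This proves the claim.

Stop when the process ends or when $\Pi$ first falls below $\beta$. Let $q$ be the probability that the process ends without $\Pi$ ever falling below $\beta$. Optional stopping gives $2\beta\le q+\beta$, so $q\ge\beta$. Subtracting the probability of more than $T$ steps completes the proof.
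\end{proof}

Call a run \emph{good} if it ends as in the lemma. In both of our applications $|X|=O(n)$, the number $1/\gamma$ is an integer not exceeding $n$, and $x_a$ and $B_a^{1/\gamma}$ are rational numbers computable in polynomial time from the weights. All comparisons can then be made exactly. Rounding each coin bias to within $\beta/(4T)$ leaves a success probability of at least $\beta/4$. So in time $\poly(n,1/\beta)$ we can perform $\lceil n/\beta\rceil$ runs, each cut off after $T$ steps, and with high probability one of them is good.

We apply the second phase to the outcome of every run, discarding attempts that fail. The runs never look at $G_p$. It therefore suffices to analyze the second phase for one fixed good run.

\subsection{Coloring the percolated graph}

Let $G=(V,E)$ be $k$-colorable. Take $X=V\times[k]$, and join $(u,i)$ to $(v,i)$ in $\Gamma$ whenever $u\sim v$. Let $\F$ consist of all $k^n$ assignments of colors to the vertices, and let $\sigma$ be a proper coloring. Choose $\gamma\in[4k^2p,8k^2p]$ with $1/\gamma$ an integer, so that $1/\beta=2^{O(np)}$. Under $\mu$ the vertices receive independent colors, with $x_{v,i}=w_{v,i}/\sum_jw_{v,j}$. A good run has the following properties.
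\begin{enumerate}
\item[(P1)] $x_{v,i}^2\le\prod_{u\sim v}(1-x_{u,i})^\gamma$ for all $v$ and $i$.
\item[(P2)] $x_{v,\sigma(v)}>0$ for all $v$.
\item[(P3)] Every positive $x_{v,i}$ is at least $\beta/k$.
\end{enumerate}
The first two restate Lemma~\ref{lem:process}. For (P3), note that $x_{v,i}$ starts at $1/k$ and decreases only when its own weight is halved or set to zero. Halving takes place only when $x_{v,i}>\sqrt\beta$, and costs at most a factor of $2$. Put $\Lambda=\ln(k/\beta)$, so that $1\le np\le\Lambda=O(np)$.

\paragraph{The algorithm.}
Say that $i$ is \emph{available} at $v$ if $x_{v,i}>0$. We only use available colors. If a single color is available at $v$, then by (P1) it is available at no neighbor of $v$. We give $v$ this color and disregard $v$ from now on. Every other vertex $v$ gets a list $L(v)$ of two colors with the largest values of $x_{v,i}$.

A \emph{bad cycle} is an odd cycle of $G_p$ whose vertices all have the same list. By (P2), some vertex of a bad cycle has an available color outside this list. The algorithm proceeds as follows.
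\begin{enumerate}
\item While there is a bad cycle with no pinned vertex, choose a vertex $z$ on it that has an available color outside $L(z)$, and \emph{pin} $z$ to that color. Denote the cycle by $C_z$.
\item Find a proper coloring of $G_p$ in which the pinned vertices have their pinned colors and the other vertices use their lists.
\end{enumerate}
The first step consists of bipartiteness tests, and the second is an instance of 2-SAT. We must show that this instance is satisfiable with high probability.

\paragraph{Counting implications.}
A \emph{literal} is a pair $a=(v,i)$ with $i\in L(v)$, and $\bar a$ is the other literal at $v$. For $a=(v,i)$, draw an arc $a\to b$ if $\bar b=(u,i)$ for some $u\sim v$. Note that $a\to b$ if and only if $\bar b\to\bar a$. This digraph is defined from the host, and depends neither on $G_p$ nor on the pins. Let $W_t$ be its number of walks with $t$ arcs.

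\begin{claim}\label{cl:walks}
For all $t\ge0$ we have $p^tW_t\le18(t+1)2^{-t}n\Lambda^3$.
\end{claim}

\begin{proof}
Let $\ell(a)=\ln(1/x_a)$, so that $0<\ell(a)\le\Lambda$ for every literal. We first check that
\begin{equation}\label{eq:ell}
\ell(b)\le k^2\ln\frac1{1-y},\qquad\text{where } y=x_{\bar b}.
\end{equation}
If $x_b\ge y$, then $x_b\ge1/k$ and $1-x_b\le ky$, so $\ell(b)\le(1-x_b)/x_b\le k^2y$. If $x_b<y$, then $y\ge1/k$ and $x_b\ge(1-y)/k$, so $\ell(b)\le\ln k+\ln\frac1{1-y}\le(1+k\ln k)\ln\frac1{1-y}$. Both bounds imply~\eqref{eq:ell}.

For $a=(v,i)$, inequality~\eqref{eq:ell} and (P1) give
\[
p\sum_{b\,:\,a\to b}\ell(b)\ \le\ pk^2\sum_{u\sim v}\ln\frac1{1-x_{u,i}}\ \le\ \frac{2pk^2}{\gamma}\,\ell(a)\ \le\ \frac{\ell(a)}2 .
\]
By induction, the sum of $p^t\ell(a_t)$ over all walks $a_0\to\dots\to a_t$ is at most $2n\Lambda2^{-t}$.

Call a literal $a$ \emph{light} if $x_a\le1/2$. In that case $\ell(a)\ge\ln2$, and at least one of $a,\bar a$ is always light. Let $Q_t$ be $p^t$ times the number of walks $a_0\to\dots\to a_t$ with $a_t$ light. Then $Q_t\le3n\Lambda2^{-t}$. Reversing a walk and complementing its literals shows that there are equally many walks with $\bar a_0$ light.

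A walk of neither type starts at a light literal and ends at one that is not light. It therefore has an arc $a_j\to a_{j+1}$ with both $a_j$ and $\bar a_{j+1}$ light, and deleting this arc leaves one walk of each type. Hence
\[
p^tW_t\le2Q_t+p\sum_{j=0}^{t-1}Q_jQ_{t-1-j}\le\bigl(6n\Lambda+18t\,pn^2\Lambda^2\bigr)2^{-t}.
\]
The claim follows from $1\le np\le\Lambda$.
\end{proof}

A \emph{strand} is a simple path $v_0,\dots,v_t$ of $G_p$, possibly with $t=0$, for which there is a walk $a_0\to\dots\to a_t$ with $a_j$ a literal at $v_j$. A subpath of a strand is a strand. A path of $G_p$ whose vertices share one list is also a strand, so the vertex set of a bad cycle is the vertex set of a strand.

\begin{claim}\label{cl:sparse}
With high probability, every union of the vertex sets of at most four strands induces a subgraph of $G_p$ with no more edges than vertices.
\end{claim}

\begin{proof}
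Suppose that strands $P_1,\dots,P_4$ violate the conclusion. We show that for some $m\le9$ there are $m$ vertex-disjoint strands with $m+1$ further edges of $G_p$ among their vertices.

Split each $P_j$ into \emph{pieces}, namely its maximal subpaths that avoid $P_1,\dots,P_{j-1}$, and order the pieces by $j$. They are disjoint strands that cover the union. If there are at most eight, take all of them. Otherwise take the first nine. On each of the two sides of a piece of $P_j$, either $P_j$ ends or it continues along an edge to a piece of an earlier strand. These edges are distinct, and the four strands have eight ends in total. So the nine pieces span at least $18-8=10$ further edges.

For strands of lengths $t_1,\dots,t_m$, there are $O(\prod_j(t_j+1)^{20})$ ways to choose the further edges. All the edges involved are distinct. By Claim~\ref{cl:walks}, the expected number of such configurations is at most a constant times
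\[
\sum_{m=1}^9p^{m+1}\Bigl(\sum_{t\ge0}(t+1)^{20}p^tW_t\Bigr)^m
=O\bigl(p\,(np\Lambda^3)^9\bigr)=O\Bigl(\frac{(np)^{37}}n\Bigr)=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colalg}]
The running time is $\poly(n,1/\beta)=2^{O(np)}\poly(n)$. Fix a good run, assume the conclusion of Claim~\ref{cl:sparse}, and suppose that the 2-SAT instance is unsatisfiable. Call a vertex set $U$ an \emph{obstruction} if $G_p[U]$ has no proper coloring that respects the pins and the lists. Let $U^+$ be the union of $U$ and the cycles $C_z$ of its pinned vertices. We first find an obstruction $U$ such that $G_p[U^+]$ is connected and $U^+$ is a union of at most four strands.

If two pinned vertices with the same color are adjacent in $G_p$, they form such a set. Otherwise, consider only literals at unpinned vertices, and only arcs that come from edges of $G_p$. Let $A$ be the set of literals $a$ such that $\bar a$ has the color of a pinned neighbor in $G_p$. Say that a set of literals \emph{fails} if two complementary literals are reachable from it.

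Either $A$ fails, or there is an unpinned vertex each of whose literals fails. Indeed, otherwise the usual procedure~\cite{EIS} satisfies the instance: set to true everything reachable from $A$, and then repeatedly take a non-failing literal at an unassigned vertex and set to true everything reachable from it. A later round cannot contradict an earlier one, because a walk from $a$ to $\bar b$ yields a walk from $b$ to $\bar a$.

From a failing set, run a breadth-first search until the first complementary pair appears. This gives two walks that start in the set and end at complementary literals. Only the last literal found can repeat a vertex, so each walk has the vertex set of a strand, and the two strands meet. If $A$ fails, let $U$ consist of these two strands and the at most two pins that put their first literals in $A$. If both literals of a vertex fail, let $U$ consist of the four resulting strands. In both cases $U$ is as required.

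By Claim~\ref{cl:sparse}, the connected graph $G_p[U^+]$ has at most one cycle. Distinct pins have distinct cycles, since $C_z$ avoids the vertices pinned before $z$. So $U$ contains at most one pin. Let $U'\subseteq U$ be a minimal obstruction. Then $G_p[U']$ is connected, it has at least two vertices, and its unpinned vertices have degree at least $2$. It is therefore not a tree, and it contains the unique cycle $C$ of $G_p[U^+]$. If $U$ contains a pin $z$, then $C=C_z$ and $z$ lies on $C$. So $G_p[U']$ has no leaves, and it equals $C$.

If $C=C_z$, then $C-z$ is a path whose common list excludes the color of $z$, so $C$ can be colored. Otherwise $C$ has no pinned vertex. A cycle with lists of size $2$ can be colored unless it is odd and all its lists are equal, and the pinning step excludes that case. Either way $U'$ is not an obstruction, a contradiction.
\end{proof}

\section{Independent Set, Vertex Cover and Percolation}

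\paragraph{Hardness.}
It is shown in~\cite{RS} that $\alpha(G_p)=O(\alpha(G)\log(np)/p)$. For a blow-up with clouds of size at least $1/p$, a variant of their argument avoids the loss of the factor $1/p$.

\begin{lemma}\label{lem:blowup}
Let $H$ have $N$ vertices, let $\alpha(H)\le a\le N$, and let $G$ be the blow-up of $H$ to $n$ vertices. If $p=o(1)$, then with high probability
\[
\alpha(G_p)\le a\Bigl(\Bigl\lceil\frac nN\Bigr\rceil+\frac4p\ln\frac{eN}a\Bigr).
\]
\end{lemma}

\begin{proof}
Let $l$ be the right-hand side rounded up. Let $S$ be a set of $l$ vertices, with $s_v$ of them in the cloud of $v$, spanning $e(S)$ edges of $G$. The Motzkin--Straus inequality~\cite{MS} states that
\[
\sum_vs_v^2+2\sum_{uv\in E(H)}s_us_v\ge\frac{l^2}{\alpha(H)} .
\]
Since $\sum_vs_v^2\le l\lceil n/N\rceil$, we get $e(S)\ge\frac{2l}p\ln\frac{eN}a$. There are at most $(en/l)^l\le(eN/a)^l$ choices of $S$. So the probability that one of them is independent in $G_p$ is at most $(eN/a)^{-l}\le e^{-4/p}$.
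\end{proof}

\begin{theorem}\label{thm:ishard}
Let $p\le1/\ln n$.
\begin{enumerate}
\item Assume ETH. For every $\eps>0$ there is $K$ such that if $np\ge\log^Kn$, then no polynomial time algorithm approximates $\alpha(G_p)$ or $\chi(G_p)$ within a factor $(np)^{1-\eps}$. If the Unique Games Conjecture also holds, then none approximates the minimum vertex cover of $G_p$ within $2-\eps$.
\item Assume Gap-ETH. There is $\delta>0$ such that if $np=\omega(\log n)$, then no algorithm running in time $2^{o(np)}$ approximates $\alpha(G_p)$ or the minimum vertex cover of $G_p$ within $1+\delta$, or finds an independent set of $G_p$ of size $(1-\delta)\alpha(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case we start from an $N$-vertex graph $H$, scale so that $np\ge CN$ for a large constant $C$, and take the blow-up $G$. Note that $\chi(G_p)\le\chi(H)$ and $\alpha(G_p)\ge\alpha(G)\ge(1-o(1))\alpha(H)n/N$.

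For the first item let $\theta=\eps/3$. Feige and Kilian~\cite{FK} proved that it is $\NP$-hard, under randomized reductions, to distinguish $\chi(H)\le N^\theta$ from $\alpha(H)\le N^\theta$. Under ETH there is thus $c>0$ such that this cannot be done in time $2^{O(N^c)}$. For $K\ge1/c$ we have $\poly(n)=2^{O(N^c)}$. In the first case $\chi(G_p)\le N^\theta$. In the second, Lemma~\ref{lem:blowup} gives $\alpha(G_p)=O(nN^{\theta-1}\log N)$. Since $\alpha(G_p)\chi(G_p)\ge n$, both parameters have a gap of $\Omega(N^{1-2\theta}/\log N)$, which exceeds $(np)^{1-\eps}$.

For Vertex Cover, Khot and Regev~\cite{KR} proved under the Unique Games Conjecture that for every $\theta>0$ it is $\NP$-hard to distinguish $\alpha(H)\ge(\frac12-\theta)N$ from $\alpha(H)\le\theta N$. For $C$ large in terms of $\theta$, these cases give $\alpha(G_p)\ge(\frac12-2\theta)n$ and $\alpha(G_p)\le2\theta n$. The minimum vertex cover has size $n-\alpha(G_p)$. Take $\theta$ small and choose $K$ as before.

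For the second item, take a formula with $m$ clauses, and assume $\eta\le1/2$ in Gap-ETH. The standard reduction gives a graph $H$ on $N=3m$ vertices such that $\alpha(H)$ is the largest number of clauses that can be satisfied together. If the formula is satisfiable, then $\alpha(G)\ge(1-o(1))n/3$. If $\alpha(H)\le(1-\eta)m$, then Lemma~\ref{lem:blowup} gives
\[
\alpha(G_p)\le(1-\eta)\bigl(1+12/C+o(1)\bigr)n/3\le(1-\eta/2)n/3 .
\]
For small $\delta$, each of the algorithms would separate these cases in time $2^{o(m)}$.
\end{proof}

As in Theorem~\ref{thm:colhard}, using $\min(p,1/\ln n)$ in the construction shows that the second item excludes polynomial time for larger $p$ as well.

\paragraph{An algorithm.}
The exponent in the second item is optimal.

\begin{theorem}\label{thm:isalg}
For every $p$ there is an algorithm running in time $2^{O(np)}\poly(n)$ that, for every host $G$, finds with high probability an independent set of $G_p$ of size at least $(1-o(1))\alpha(G)$.
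\end{theorem}

\begin{proof}
If $p$ is bounded away from zero, exhaustive search suffices, so assume $p\to0$. We try every $s\le n$ and return the largest independent set found. Consider $s=\alpha(G)$. If $s\le p^{-1/3}$, then any fixed $s$ vertices are independent in $G_p$ with high probability. So assume $s>p^{-1/3}$.

Apply the reweighting process with $\Gamma=G$, with $\F$ the family of all $s$-subsets of $V$, and with $\gamma\in[8p,16p]$ such that $1/\gamma$ is an integer. Then $1/\beta=2^{O(np)}$. The probabilities that the process needs are ratios of elementary symmetric polynomials $e_j$ of the weights, and can be computed by dynamic programming. Fix a good run, and note that $\sum_vx_v=s$.

For any weights and any $u\ne u'$, conditioning on $u'\notin S$ does not decrease the probability that $u\in S$. This is Newton's inequality $e_{s-1}^2\ge e_se_{s-2}$ for the remaining weights. Conditioning on one neighbor of $v$ at a time, we obtain $x_v^2\le B_v\le\prod_{u\sim v}(1-x_u)^\gamma$. Discard the vertices with $x_v=0$, and put $\ell_v=\ln(1/x_v)$ and $q=\ln\frac1{1-p}$. Since $\gamma\ge4q$,
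\begin{equation}\label{eq:is}
\sum_{u\sim v}x_u\le\frac{\ell_v}{2q}.
\end{equation}

We build an independent set $J$ by scanning the vertices in any fixed order. When $v$ is reached, let $Z_v$ be the number of its \emph{host} neighbors in $J$. If none of them is adjacent to $v$ in $G_p$, add $v$ to $J$ with probability $\min(1,x_ve^{qZ_v})$. The edges from $v$ to earlier vertices have not been examined before. So, given the past, $v$ is added with probability
\[
m_v=\min(x_v,e^{-qZ_v}).
\]
As $m_u\le x_u$ always holds, \eqref{eq:is} gives $\E[2^{Z_v}]\le\prod_{u\sim v}(1+x_u)\le2^{\ell_v/q}$. By Markov's inequality, $qZ_v\le\ell_v+\sqrt q$ with probability at least $1-2^{-1/\sqrt q}$, and in that case $m_v\ge e^{-\sqrt q}x_v$.

Hence the nonnegative variable $s-\sum_vm_v$ has expectation $o(s)$. The variable $|J|-\sum_vm_v$ is a sum of martingale differences and has variance at most $s$. Since $s\to\infty$, the inequalities of Markov and Chebyshev give $|J|\ge(1-o(1))s$ with high probability.
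\end{proof}

The two algorithms show that the range $p\ge n^{-1+\eps}$ of~\cite{RS} is the best possible for $\NP$-hardness in their sense. By a \emph{gap version} of Independent Set we mean a promise problem whose YES-instances have $\alpha\ge s$ and whose NO-instances have $\alpha\le(1-\eps)s$, for some threshold $s$ and a fixed $\eps>0$. This includes the gap problems for Coloring and Vertex Cover used in Theorem~\ref{thm:ishard}.

\begin{corollary}\label{cor:barrier}
Suppose that $k$-Coloring, or a gap version of Independent Set, is $\NP$-hard under a reduction that is robust to edge percolation with $np=n^{o(1)}$. Then every problem in $\NP$ has a randomized algorithm running in time $2^{m^{o(1)}}$ on inputs of length $m$. If $np=O(\log n)$, then $\NP\subseteq\BPP$.
\end{corollary}

\begin{proof}
Apply the reduction to obtain $G$, with $n\le\poly(m)$. If $n\le\log m$, solve $G$ by exhaustive search. Otherwise sample $G_p$ and run the algorithm of Theorem~\ref{thm:colalg} or Theorem~\ref{thm:isalg}. Accept if it returns a proper $k$-coloring of $G_p$, or an independent set of size greater than $(1-\eps)s$, respectively. On YES-instances it does so with high probability. On NO-instances, with high probability no such object exists.
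\end{proof}

\section{Hamiltonicity and Percolation}

\paragraph{Edge percolation.}
A graph on $R\ge3$ vertices is a \emph{$K$-expander} if every set of $j<R/2K$ vertices has at least $Kj$ neighbors outside itself, and every two disjoint sets of at least $R/2K$ vertices are joined by an edge. Dragani\'c et al.~\cite[Theorem 7.1]{DMMPS} show that for a large enough constant $K$, every two vertices of a $K$-expander are the ends of a Hamiltonian path. We fix such an integer $K\ge3$.

\begin{theorem}\label{thm:hamedge}
The following holds for both undirected and directed graphs. If $np=\omega(\log^2n)$, then under ETH no algorithm running in time $2^{o(np/\log n)}$, and in particular no polynomial time algorithm, decides whether $G_p$ is Hamiltonian. If $np\ge n^\eps$ for a fixed $\eps>0$, then Hamiltonicity is $\NP$-hard under a robust reduction.
\end{theorem}

\begin{proof}
Let $H$ be bipartite with sides $A$ and $B$ of size $N$, and scale so that $np/\ln n\ge CN$ for a large constant $C$. To form $G$, keep the vertices of $A$ and split the other $n-N$ vertices as evenly as possible into cliques $U_b$, $b\in B$. Join $a\in A$ to all of $U_b$ whenever $ab$ is an edge of $H$.

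Suppose that $G$ has a Hamiltonian cycle. Deleting $A$ from it leaves at most $N$ paths, each inside one clique. There is thus exactly one path in each clique, and contracting these paths gives a Hamiltonian cycle of $H$. So if $H$ is not Hamiltonian, then neither is $G$ or $G_p$.

For the converse, each clique has size $R$ with $pR\ge\frac C2\ln n$. A set of $j<R/2K$ vertices with fewer than $Kj$ outside neighbors has no edge to at least $R/3$ other vertices. Hence the probability that $G_p[U_b]$ is not a $K$-expander is at most
\[
\sum_{j\ge1}n^{(K+1)j}e^{-pjR/3}+4^Re^{-pR^2/4K^2}\le n^{-2}.
\]
So with high probability all the graphs $G_p[U_b]$ are $K$-expanders. Also with high probability, $a$ has at least two neighbors in $U_b$ for every edge $ab$ of $H$. Given a Hamiltonian cycle of $H$, for each segment $a,b,a'$ choose distinct neighbors of $a$ and $a'$ in $U_b$, and join them by a Hamiltonian path of $G_p[U_b]$. This gives a Hamiltonian cycle of $G_p$, and proves the undirected case.

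For the directed case, replace each edge of $G$ by two opposite arcs. This does not change whether $G$ is Hamiltonian. By McDiarmid's coupling~\cite{McD}, it does not decrease the probability that the percolated graph is Hamiltonian. (Pass from one coin per edge to two independent coins, one edge at a time. Given the other arcs, Hamiltonicity is either decided, or is equivalent to the presence of at least one arc from a nonempty subset of the two.)
\end{proof}

\paragraph{Vertex percolation.}
Let $\pc(H)$ be the least number of vertex-disjoint paths that cover a graph or directed graph $H$. There is $\eta_0>0$ such that, given an undirected $N$-vertex graph $H$ and $t\le N$, it is $\NP$-hard to distinguish $\pc(H)\le t$ from $\pc(H)\ge t+\eta_0N$. This is the inapproximability of the traveling salesman problem with distances $1$ and $2$~\cite{PY,ALMSS}, since the optimal tour has length within $1$ of $N+\pc(H)$.

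\begin{lemma}\label{lem:chain}
For every small enough $\eta>0$ and every $p\in(0,1)$ there are positive integers $L=O_\eta(1)$ and $R=O_\eta(1/p)$ with the following property. Let $X_1,\dots,X_L$ be independent with distribution $\mathrm{Bin}(R,p)$, let $M=\min_jX_j$, and let
\[
Y=|\{j:X_j=0\}|+(1+M)\mathbf 1_{M\ne1}.
\]
Then $\E[Y]\le3\eta$ and $\E[Y^2]=O_\eta(1)$. If $p\ge1-\eta$, one can take $L=R=1$.
\end{lemma}

\begin{proof}
If $p\ge1-\eta$ and $L=R=1$, then $Y\le 2$ and $\E[Y]=2(1-p)\le2\eta$. Otherwise put
\[
R=\lceil1/(\eta^2p)\rceil,\qquad q_0=(1-p)^R,\qquad L=\lfloor\eta/q_0\rfloor .
\]
We have $e^{-pR/\eta}\le q_0\le e^{-1/\eta^2}\le\eta/4$. Hence $L=O_\eta(1)$ and $L-1\ge\eta/(2q_0)$.

The expected number of indices $j$ with $X_j=0$ is $Lq_0\le\eta$, and this also bounds $\Pr[M=0]$. Next, $q_1=\Pr[X_j=1]=q_0pR/(1-p)\ge q_0/\eta^2$. If $M\ge2$, then none of $X_2,\dots,X_L$ equals $1$. Therefore
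\[
\E[(1+M)\mathbf 1_{M\ge2}]\le\E[1+X_1]\,(1-q_1)^{L-1}\le(2+\eta^{-2})e^{-1/(2\eta)}\le\eta .
\]
So $\E[Y]\le3\eta$. The bound on $\E[Y^2]$ follows from $Y\le L+1+X_1$.
\end{proof}

\begin{theorem}\label{thm:hamvertex}
Let $p\ge n^{-1+\eps}$ for a fixed $\eps>0$. Unless $\NP\subseteq\BPP$, no polynomial time algorithm decides whether $G_{p,v}$ is Hamiltonian for every directed host $G$. There is an absolute constant $\eta>0$ such that the same holds for undirected hosts when $p\ge1-\eta$.
\end{theorem}

\begin{proof}
Let $(H,t)$ be an instance of the path cover problem above. Fix a small $\eta\le\eta_0/20$, put $n=\lceil N^{2/\eps}\rceil$, and take $L$ and $R$ from Lemma~\ref{lem:chain}. The directed graph $G$ has three parts.
\begin{itemize}
\item For each vertex $v$ of $H$ there is a \emph{chain} of $L$ layers, each a complete directed graph on $R$ vertices, with all arcs from each layer to the next. Whenever $v$ and $w$ are adjacent in $H$, there are all arcs from the last layer of $v$ to the first layer of $w$.
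\item There is a \emph{hub} of $\lceil(t+\eta_0N/2)/p\rceil$ vertices, each joined in both directions to every other vertex of $G$.
\item The parts above use $O(N/p)=o(n)$ vertices. The remaining vertices form a complete directed graph whose only outside neighbors are in the hub.
\end{itemize}

Let $h$ be the number of surviving hub vertices, and let $D$ be the rest of $G_{p,v}$. With high probability $h=t+\eta_0N/2+o(N)$. In that case $G_{p,v}$ is Hamiltonian if and only if $\pc(D)\le h$. Let $M_v$ and $Y_v$ be the variables of Lemma~\ref{lem:chain} for the numbers of survivors in the layers of $v$. We claim that
\begin{equation}\label{eq:pc}
|\pc(D)-\pc(H)|\le1+\sum_vY_v .
\end{equation}

Given a path cover of $H$, follow each path through the corresponding chains, visiting all survivors of each layer. Each empty layer breaks a path at most once, and the third part of $G$ needs at most one more path. This bounds $\pc(D)$ from above.

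For the other direction, call $v$ \emph{tight} if $M_v=1$, and let $z_v$ be the survivor in a fixed layer of $v$ that has exactly one survivor. Take a path cover of $D$, and list along each path the tight $v$ for which it visits $z_v$. Each tight vertex is listed exactly once. A path can enter a chain only at its first layer, and leave it only from its last layer after passing through all the layers in between. So if consecutive entries $v,w$ are not adjacent in $H$, then between $z_v$ and $z_w$ the path traverses the whole chain of some vertex $u$ that is not tight. The chain of $u$ is traversed at most $M_u$ times in total. Cut the lists at these places, and cover each vertex that is not tight by a path of its own. This shows that $\pc(H)\le\pc(D)+\sum_{u\text{ not tight}}(1+M_u)$, and proves~\eqref{eq:pc}.

The variables $Y_v$ are independent. By Chebyshev's inequality, the right-hand side of~\eqref{eq:pc} is at most $1+4\eta N\le\eta_0N/4$ with high probability. Hence with high probability $G_{p,v}$ is Hamiltonian if $\pc(H)\le t$, and is not Hamiltonian if $\pc(H)\ge t+\eta_0N$.

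If $p\ge1-\eta$, we take $L=R=1$. Every arc of $G$ then has its opposite, so $G$ may be regarded as undirected.
\end{proof}

\begin{remark}
This reduction is not robust in the strict sense, since the host itself may be Hamiltonian on a NO-instance. The theorem needs only the percolated graph to have the right answer.
\end{remark}

\section{Conclusion}

For the problems of recovering a $k$-coloring or a nearly maximum independent set that the host guarantees, a sparse percolated instance is as hard as a worst-case instance on $\Theta(np)$ vertices, and no harder. Under the stated hypotheses this puts the threshold for polynomial time at $p=\Theta(\log n/n)$. The condition $np\le n^{1/40}$ in Theorem~\ref{thm:colalg} comes from Claim~\ref{cl:sparse}. It does not affect the threshold, but we do not know whether it can be removed.

For Hamiltonicity we have not determined the threshold. When $np\le(1-\eps)\ln n$ the graph $G_p$ has an isolated vertex with high probability, so the problem is trivial, while our hardness result starts at $np=\omega(\log^2n)$.

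\begin{problem}
Is Hamiltonicity of $G_p$ hard for some $p$ with $np=O(\log^2n)$? Is Hamiltonicity of $G_{p,v}$ hard for undirected hosts and every constant $p$?
\end{problem}

\begin{thebibliography}{99}\small

\bibitem{AK} N.~Alon and N.~Kahale. A spectral technique for coloring random 3-colorable graphs. \emph{SIAM J. Comput.} 26, 1997.

\bibitem{AHK} S.~Arora, E.~Hazan and S.~Kale. The multiplicative weights update method: a meta-algorithm and applications. \emph{Theory of Computing} 8, 2012.

\bibitem{ALMSS} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM} 45, 1998.

\bibitem{BCLNN} N.~Bansal, P.~Chalermsook, B.~Laekhanukit, D.~Nanongkai and J.~Nederlof. New tools and connections for exponential-time approximation. arXiv:1708.03515.

\bibitem{BRS} H.~Bennett, D.~Reichman and I.~Shinkar. On percolation and NP-hardness. \emph{ICALP} 2016, 80:1--80:14.

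\bibitem{BKN} B.~Bukh, M.~Krivelevich and B.~Narayanan. Colouring random subgraphs. arXiv:2312.08340.

\bibitem{CR} V.~Chv\'atal and B.~Reed. Mick gets some (the odds are on his side). \emph{FOCS} 1992.

\bibitem{DF} R.~David and U.~Feige. On the effect of randomness on planted 3-coloring models. arXiv:1603.05183.

\bibitem{Dinur} I.~Dinur. Mildly exponential reduction from gap 3SAT to polynomial-gap label-cover. ECCC TR16-128, 2016.

\bibitem{DMMPS} N.~Dragani\'c, R.~Montgomery, D.~Munh\'a Correia, A.~Pokrovskiy and B.~Sudakov. Hamiltonicity of expanders: optimal bounds and applications. arXiv:2402.06603.

\bibitem{Edwards} K.~Edwards. The complexity of colouring problems on dense graphs. \emph{Theoret. Comput. Sci.} 43, 1986.

\bibitem{EIS} S.~Even, A.~Itai and A.~Shamir. On the complexity of timetable and multicommodity flow problems. \emph{SIAM J. Comput.} 5, 1976.

\bibitem{FK} U.~Feige and J.~Kilian. Zero knowledge and the chromatic number. \emph{J. Comput. System Sci.} 57, 1998.

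\bibitem{FLP} D.~Fotakis, M.~Lampis and V.~Th.~Paschos. Sub-exponential approximation schemes for CSPs: from dense to almost sparse. arXiv:1507.04391.

\bibitem{IPZ} R.~Impagliazzo, R.~Paturi and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. System Sci.} 63, 2001.

\bibitem{KR} S.~Khot and O.~Regev. Vertex cover might be hard to approximate to within $2-\eps$. \emph{J. Comput. System Sci.} 74, 2008.

\bibitem{KW} D.~Kleitman and K.~Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.} 41, 1982.

\bibitem{MR} P.~Manurangsi and P.~Raghavendra. A birthday repetition theorem and complexity of approximating dense CSPs. arXiv:1607.02986.

\bibitem{McD} C.~McDiarmid. Clutter percolation and random graphs. \emph{Math. Programming Study} 13, 1980.

\bibitem{MS} T.~Motzkin and E.~Straus. Maxima for graphs and a new proof of a theorem of Tur\'an. \emph{Canad. J. Math.} 17, 1965.

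\bibitem{PY} C.~Papadimitriou and M.~Yannakakis. The traveling salesman problem with distances one and two. \emph{Math. Oper. Res.} 18, 1993.

\bibitem{RS} D.~Reichman and I.~Shinkar. On percolation and NP-hardness. arXiv:1508.02071, 2015.

\bibitem{Shinkar} I.~Shinkar. On coloring random subgraphs of a fixed graph. arXiv:1612.04319.

\bibitem{Zamir} O.~Zamir. Algorithmic applications of hypergraph and partition containers. arXiv:2211.11737.

\end{thebibliography}

\end{document}
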